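\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WP}{\mathrm{WP}}

\title{Amenable Groups and Poly-Context-Free Word Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The word problem of a finitely generated group is the language of all words that represent the identity. It is context-free exactly when the group is virtually free. Much less is known about poly-context-free groups, whose word problem is a finite intersection of context-free languages. Brough conjectured that these are, up to finite index, the finitely generated subgroups of direct products of free groups, and in particular that the soluble ones are virtually abelian. She proved this for metabelian groups and for torsion-free soluble groups.

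We prove the conjecture for all soluble groups, and in fact for all amenable groups. The proof also covers finite intersections of multiple context-free languages. We further show that poly-context-free torsion groups are finite. Our method resembles a pigeonhole argument on annotated syntax trees that Gr\"adel and Wilke used to separate logics with multiteam semantics. Finally, we combine the method with a theorem of Bishop, Elder, Evetts, Gallot and Levine to confirm the conjecture that only finite groups have an EDT0L word problem.
\end{abstract}

\section{Introduction}

The classification of groups by the languages of their word problems goes back to Anisimov \cite{Ani}, who showed that the word problem is regular precisely for finite groups. Muller and Schupp \cite{MS}, with the help of Dunwoody's accessibility theorem \cite{Dun}, proved that it is context-free precisely for virtually free groups. These results started a long line of research on the groups that appear when the class of languages is enlarged.

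Two enlargements are suggested by the group $\Z^2$. Its word problem is not context-free, but it is the intersection of two context-free languages, one for each coordinate. Brough \cite{Bro} calls a group \emph{poly-context-free} if its word problem is a finite intersection of context-free languages. She showed that every group that is virtually a finitely generated subgroup of a direct product of free groups has this property, and conjectured the converse. For soluble groups, her conjecture says that only the virtually abelian ones are poly-context-free. The second enlargement is to \emph{multiple context-free} languages, whose grammars derive tuples of words. Salvati \cite{Sal} proved that the word problem of $\Z^2$ belongs to this class, and Ho \cite{Ho} extended this to $\Z^n$.

However, negative results for these classes are hard to obtain. Pumping a word according to one grammar need not preserve membership in the other languages of an intersection. The usual remedy is to restrict the word problem to a set $w_1^*\cdots w_n^*$ and to study the resulting semilinear set of exponents. This requires detailed knowledge of suitable subgroups, and it gives no information in a torsion group, where all such sets are periodic in each coordinate. Torsion is also what remained in the way for soluble groups.

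\subsection*{Objectives of this paper}
We settle Brough's conjecture for soluble groups by an argument that uses solubility only through amenability. We show that an amenable group whose word problem is a finite intersection of multiple context-free languages is virtually abelian (Theorem~\ref{thm:main}). We then settle the conjecture for torsion groups, amenable or not (Theorem~\ref{thm:torsion}). The conjecture for arbitrary groups is not resolved here. As a last application, we show that groups with an EDT0L word problem are finite (Corollary~\ref{cor:edtol}).

The method has a parallel in the work of Gr\"adel and Wilke on multiteam semantics \cite[Sect.~5]{GW}. They prove that statistical independence cannot be defined from downwards closed and union closed atoms. For each of infinitely many inputs they choose a witness, namely an annotated syntax tree, and forget so much of it that only finitely many possibilities remain. Two witnesses then look alike, and they can be combined into a witness for an input that should be rejected.

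We apply a similar scheme to derivations of relations in a group. There are two differences. We retain only the part of a witness that touches one segment of the input, and we allow polynomially many possibilities for it. The outcome is a polynomial bound on the growth of the group, so that Gromov's theorem applies. The remaining nilpotent case is then close to their argument, since it again amounts to showing that additive witnesses cannot follow a parabola.

\subsection*{Related work}
Brough \cite{Bro} proved her conjecture for metabelian groups and for torsion-free soluble groups, and obtained partial results for general soluble groups. As far as we know, this has remained the best result on the soluble case. Her proofs develop the work of Liu and Weiner \cite{LW} on intersections of context-free languages. We owe to these papers the observation that a few grammars cannot compare many interleaved copies of the same parameters. Bondarenko \cite{Bon} showed that certain quaternionic lattices are not poly-context-free.

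For a single multiple context-free language, Gilman, Kropholler and Schleimer \cite{GKS} excluded the nilpotent groups that are not virtually abelian, as well as several families of non-amenable groups. Kropholler and Spriano \cite{KS} established closure properties, and Duncan, Elder, Frenkel and Lyu \cite{DEFL} proved a substitution lemma for these languages. We know of no earlier result that covers all amenable groups, for either class.

Exchanging parts of two derivations after a pigeonhole argument is also the principle behind the interchange lemma of Ogden, Ross and Winklmann \cite{ORW}. The strategy of first bounding the growth and then invoking Gromov's theorem was used for counter automata by Elder, Kambites and Ostheimer \cite{EKO}. The main new step here is to use Kesten's theorem to find relations whose segments no grammar can compare.

The conjecture that only finite groups have an EDT0L word problem goes back to Ciobanu, Elder and Ferov \cite{CEF}. Bishop, Elder, Evetts, Gallot and Levine \cite{BEEGL} proved that such groups are torsion groups. We rely on their theorem and supply the missing case of infinite torsion groups.

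\section{Word Problems and Grammars}\label{sec:prelim}

Throughout, $G$ is a group with a finite generating set $\Sigma=\Sigma^{-1}$. For $w\in\Sigma^*$, the word $w^{-1}$ is obtained by reversing $w$ and inverting its letters. The \emph{word problem} $\WP(G)\subseteq\Sigma^*$ is the set of words that represent $1$. The \emph{length} $|g|$ of $g\in G$ is the length of a shortest word representing $g$. A subgroup $H$ has \emph{polynomial growth in $G$} if $|\{h\in H:|h|\le\ell\}|$ is bounded by a polynomial in $\ell$.

\begin{definition}
A \emph{multiple context-free grammar} \cite{SMFK} has finitely many nonterminals, each with a dimension $\geq1$, a start symbol of dimension one, and finitely many rules
\[
A(t_1,\dots,t_a)\leftarrow B_1(\bar x_1),\dots,B_n(\bar x_n)\qquad(n\ge0).
\]
Here $a$ is the dimension of $A$, the length of $\bar x_i$ is the dimension of $B_i$, and all variables on the right are distinct. The $t_j$ are words over the terminals and these variables, and each variable occurs exactly once in $t_1\cdots t_a$. If each $B_i$ derives a tuple of words $\bar w_i$, then $A$ derives the tuple obtained from $(t_1,\dots,t_a)$ by substituting $\bar w_i$ for $\bar x_i$. The language of the grammar consists of the words derived by the start symbol.
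\end{definition}

Rules that omit variables do not yield more languages \cite{SMFK}. Context-free grammars are the case in which all dimensions are one.

A grammar is \emph{binary} if every rule either has two premises and no terminals, or is of the form $A(s)\leftarrow{}$ with $s$ a letter or the empty word. Every grammar can be made binary. First replace each occurrence of a terminal in a rule by a new premise deriving it, and add premises deriving the empty word until there are at least two. Then merge surplus premises by rules $D(\bar x,\bar y)\leftarrow B(\bar x),C(\bar y)$. For a context-free language, Chomsky normal form gives a binary grammar whose rules with premises all have the form $A(xy)\leftarrow B(x),C(y)$.

\begin{definition}
The group $G$ is \emph{poly-context-free} if $\WP(G)$ is a finite intersection of context-free languages. It is \emph{poly-MCF} if $\WP(G)$ is a finite intersection of multiple context-free languages.
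\end{definition}

A \emph{linear} subset of $\N^d$ has the form $v+\N p_1+\dots+\N p_r$ with $v,p_i\in\N^d$, and a \emph{semilinear} set is a finite union of linear sets. We use the following known results.
\begin{itemize}
\item[(F1)] The context-free and the multiple context-free languages are closed under inverse homomorphisms and under intersection with regular languages. For each such language, the vectors of letter counts of its words form a semilinear set \cite{SMFK,VWJ}. By the first property, the two classes of groups above do not depend on $\Sigma$ and are closed under finitely generated subgroups.
\item[(F2)] Finitely generated virtually abelian groups are poly-context-free \cite{Bro} and have a multiple context-free word problem \cite{Ho,KS}.
\item[(F3)] If $\mu$ is a finitely supported symmetric probability measure on an amenable group, then $\limsup_{N\to\infty}\mu^{*N}(1)^{1/N}=1$ (Kesten \cite{Kes}).
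\item[(F4)] A finitely generated group of polynomial growth is virtually nilpotent (Gromov \cite{Gro}).
\end{itemize}

\section{Annotated Derivations}\label{sec:derivations}

Let $L\subseteq\Sigma^*$ be multiple context-free and let $\#$ be a new letter, the \emph{marker}. We write $L^\#$ for the set of words over $\Sigma\cup\{\#\}$ that lie in $L$ after all markers are deleted. By (F1), $L^\#$ is multiple context-free, and it is context-free if $L$ is. Fix a binary grammar $\Gamma$ for $L^\#$, with all dimensions at most $m$. We study derivations of \emph{marked words}
\[
z=\#z_1\#z_2\#\cdots\#z_N\#\qquad(N\ge1,\ z_p\in\Sigma^*),
\]
and call $z_p$ the \emph{segment} at \emph{position} $p$.

\subsection*{Skeletons}
We first contract a derivation to a tree whose size depends only on $N$. In a derivation tree of $z$, exactly $N+1$ leaves produce a marker. Call a node \emph{essential} if it is such a leaf, or if both of its subtrees contain such a leaf. Under the descendant order, the essential nodes form a binary tree with $2N+1$ nodes.

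For an essential node $\nu$, let $\nu^\uparrow$ be its highest ancestor (possibly $\nu$ itself) that has the same marker leaves below it. The subtrees that branch off the path from $\nu^\uparrow$ to $\nu$ above $\nu$ contain no markers. We compose the rules on this path, including the rule at $\nu$, and substitute the tuples that these subtrees derive. The result is the \emph{compound rule} of $\nu$. It is of one of the two kinds
\[
A(t_1,\dots,t_a)\leftarrow B(\bar x),C(\bar y)\qquad\text{or}\qquad A(t_1,\dots,t_a)\leftarrow{}.
\]
In the first kind, $t_1\cdots t_a$ contains each variable once and no marker. In the second kind it contains exactly one marker. Compound rules are \emph{sound}: applied to tuples derivable in $\Gamma$, they yield tuples derivable in $\Gamma$.

Write each $t_j$ as $f_0s_1f_1\cdots s_rf_r$, where the $s_i$ are variables or markers and the $f_i\in\Sigma^*$ may be empty. The $f_i$ are the \emph{fragments} of the compound rule, and there are at most $3m$ of them. Replacing every fragment by a \emph{blank} $\square$ gives the \emph{form} of the rule. Only finitely many forms exist.

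\begin{definition}
The \emph{skeleton} of the derivation is the tree of essential nodes, each labelled by the form of its compound rule.
\end{definition}

The derivation is thus summarised by a skeleton together with an annotation that fills each blank with a fragment. If we evaluate the skeleton with the blanks left in place, we obtain a word that consists of $N+1$ markers and of all blanks, each occurring once. A blank \emph{belongs to position} $p\in\{0,\dots,N+1\}$ if exactly $p$ markers precede it in this word. For $1\le p\le N$, the fragments that belong to $p$, read in order, spell $z_p$. The fragments that belong to $0$ or $N+1$ are empty.

\begin{definition}
The \emph{weight} of a position $p\in\{1,\dots,N\}$ is the number of blanks that belong to it. Two distinct positions $p,q\in\{1,\dots,N\}$ are \emph{linked} if some node has a blank belonging to $p$ and a blank belonging to $q$.
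\end{definition}

Weights and links depend only on the skeleton. By a skeleton \emph{with $N$ positions} we mean the skeleton of some derivation of a marked word with $N$ segments.

\begin{lemma}\label{lem:size}
There is an integer $c$, depending only on $\Gamma$, such that for all $N\geq 1$:
\begin{enumerate}
\item there are at most $c$ forms, each with at most $c$ blanks;
\item there are at most $c^N$ skeletons with $N$ positions;
\item each of these has at most $cN$ blanks and at most $cN$ pairs of linked positions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the number of forms. A skeleton has $2N+1\le3N$ nodes. It is determined by the list of its labels in preorder, because a form tells how many children its node has. So there are at most $F^{3N}$ skeletons. Each node has at most $3m$ blanks and links at most $9m^2$ pairs. Hence $c=\max(F^3,27m^2)$ suffices.
\end{proof}

\subsection*{Interfaces}
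Next we forget everything except what the rest of the derivation can see of a single segment.

\begin{definition}
Let $p$ be a position of weight $e$ in a derivation. List, in preorder, the compound rules of all nodes that have a blank belonging to $p$. In this list, replace the fragments that belong to $p$ by numbered blanks $\square_1,\dots,\square_e$, in the order in which they occur in $z_p$. The result is the \emph{interface} of $p$. The fragments that remain in it are its \emph{outer fragments}.
\end{definition}

An interface records neither $N$ nor the places of its nodes in the skeleton. This matters later, when we have no control over the lengths of the relations that we use.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $z,z'\in L^\#$ be marked words, possibly with different numbers of segments. Suppose that position $p$ in a derivation of $z$ has the same interface as position $p'$ in a derivation of $z'$. Then replacing the segment at position $p$ of $z$ by $z'_{p'}$ yields a word of $L^\#$.
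\end{lemma}
\begin{proof}
Let $\nu_1,\dots,\nu_r$ and $\nu'_1,\dots,\nu'_r$ be the nodes listed in the two interfaces. In the annotated skeleton of $z$, replace the compound rule of each $\nu_i$ by that of $\nu_i'$. The two rules have the same form, so the skeleton is unchanged and the nonterminals still fit together. All rules are sound, so the new annotation evaluates to a word of $L^\#$.

The outer fragments of the two interfaces agree, so no fragment belonging to a position other than $p$ has changed. The blanks belonging to $p$ now hold the fragments of $z'_{p'}$, and they hold them in the right order because the numberings agree.
\end{proof}

\begin{lemma}\label{lem:count}
Let $D\ge1$ and let $\Phi\subseteq\Sigma^*$ be finite. There are at most $\bigl(1+c(|\Phi|+D)^c\bigr)^D$ interfaces of weight at most $D$ whose outer fragments all lie in $\Phi$.
\end{lemma}
\begin{proof}
Such an interface is a list of at most $D$ entries. Each entry is one of at most $c$ forms, and each of its at most $c$ blanks holds either a word of $\Phi$ or a number between $1$ and $D$.
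\end{proof}

\section{Loose Relations}\label{sec:loose}

In this and the next two sections we assume that
\[
\WP(G)=L_1\cap\dots\cap L_k
\]
with multiple context-free languages $L_j$. We fix binary grammars $\Gamma_j$ for the languages $L_j^\#$, and an integer $c$ for which Lemma~\ref{lem:size} holds for all of them.

A \emph{pattern} in $R$ variables is a non-empty word $Z=Z_1\cdots Z_N$ over the $2R$ letters $x_1^{\pm1},\dots,x_R^{\pm1}$. It need not be reduced. We say that position $p$ \emph{carries} $x_i$ if $Z_p$ is $x_i$ or $x_i^{-1}$. A tuple $\bar g\in G^R$ \emph{satisfies} $Z$ if $Z(\bar g)=1$.

\begin{definition}
Let $Z$ be a pattern of length $N$ and let $S$ be a skeleton with $N$ positions. A position is \emph{tied} in $S$ if it is linked to another position that carries the same variable. The pattern $Z$ is \emph{loose} if, for every $j\le k$ and every skeleton $S$ of $\Gamma_j$ with $N$ positions, at most $N/(4k)$ positions are tied in $S$.
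\end{definition}

Looseness depends on the grammars, but not on the elements that are substituted for the variables. The next theorem says that few tuples satisfy loose patterns.

The reason is as follows. In a relation that follows a loose pattern, some occurrence of a variable $x_i$ is compared with no other occurrence of $x_i$, by any of the grammars. Its interfaces then mention only the other variables, and there are few possibilities for them. Yet they must determine the value of $x_i$, since otherwise we could change this single occurrence and still have a relation.

\begin{theorem}\label{thm:loose}
For every $R\geq 1$ there is a polynomial $q$ with the following property. If $U\subseteq G$ is a non-empty set of elements of length at most $\ell$, then at most $q(\ell)\cdot|U|^{R-1}$ tuples in $U^R$ satisfy a loose pattern.
\end{theorem}
\begin{proof}
Put $D=4kc$. For each $g\in U$ fix a word $w(g)$ of length at most $\ell$ that represents $g$.

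Let $\bar g\in U^R$ satisfy a loose pattern. Choose such a pattern $Z$, of length $N$. Let $z$ be the marked word with $z_p=w(g_i)^{\varepsilon}$ whenever $Z_p=x_i^{\varepsilon}$. Then $z$ lies in every $L_j^\#$, and we choose a derivation of $z$ in each $\Gamma_j$.

In each of these $k$ derivations, at most $N/(4k)$ positions are tied. The weights sum to at most $cN$, so at most $N/(4k)$ positions have weight greater than $D$. Altogether this concerns at most $N/2$ positions. We can therefore choose a position $p$ that, in all $k$ derivations, is not tied and has weight at most $D$. Let $Z_p=x_i^\varepsilon$. The \emph{profile} of $\bar g$ consists of
\begin{itemize}
\item the index $i$ and the sign $\varepsilon$,
\item the elements $g_r$ for $r\ne i$, and
\item the $k$ interfaces of $p$.
\end{itemize}

We first count profiles. A non-empty outer fragment of one of the interfaces belongs to a position linked to $p$. Since $p$ is not tied, that position carries a variable $x_r$ with $r\neq i$. So all outer fragments lie in the set $\Phi$ that consists of the empty word and the factors of the words $w(g_r)^{\pm1}$ with $r\ne i$. This set is determined by the first two items of the profile, and $|\Phi|\le2R(\ell+1)^2$. By Lemma~\ref{lem:count} there are at most $q(\ell)|U|^{R-1}$ profiles, where
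\[
q(\ell)=2R\Bigl(1+c\bigl(2R(\ell+1)^2+D\bigr)^c\Bigr)^{kD}.
\]

It remains to show that the profile determines the tuple. Let $\bar g'$ have the same profile as $\bar g$. Replace the segment at position $p$ of $z$ by $w(g_i')^\varepsilon$. By Lemma~\ref{lem:exchange}, applied to each $\Gamma_j$, the resulting word lies in every $L_j^\#$. Let $a,b\in G$ be represented by the parts of $z$ before and after position $p$. Then
\[
a\,g_i^{\varepsilon}\,b=1=a\,(g_i')^{\varepsilon}\,b .
\]
Hence $g_i=g_i'$. The other entries of the tuples are part of the profile, so $\bar g=\bar g'$.
\end{proof}

\begin{cor}\label{cor:growth}
Let $H\le G$ and $R\geq 1$. If every tuple in $H^R$ satisfies some loose pattern, then $H$ has polynomial growth in $G$.
\end{cor}
\begin{proof}
For $U=\{h\in H:|h|\le\ell\}$, Theorem~\ref{thm:loose} gives $|U|^R\le q(\ell)|U|^{R-1}$.
\end{proof}

\begin{example}
Every tuple satisfies the pattern $x_1\cdots x_Rx_R^{-1}\cdots x_1^{-1}$. So this pattern cannot be loose when $G$ is a non-abelian free group. This agrees with the fact that a pushdown automaton can compare all matching segments in it.
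\end{example}

\section{Amenable Groups}\label{sec:amenable}

\subsection*{Random patterns}
The number of skeletons is exponential in $N$, with a base that does not depend on the number of variables. On the other hand, a given link joins two occurrences of the same variable with probability only $1/R$. For large $R$, almost all patterns are therefore loose.

\begin{lemma}\label{lem:random}
Let $R=(kc2^{c+1})^{8k}$. For every $N\ge1$, a uniformly random pattern of length $N$ in $R$ variables fails to be loose with probability at most $2^{-N}$.
\end{lemma}
\begin{proof}
Suppose that $Z$ is not loose, and take a skeleton in which more than $N/(4k)$ positions are tied. Consider the graph on the tied positions whose edges are the linked pairs that carry the same variable. It has no isolated vertices, so a spanning forest of it has more than $N/(8k)$ edges.

By Lemma~\ref{lem:size} there are at most $kc^N$ choices for the skeleton and then at most $2^{cN}$ choices for a forest of linked pairs. For a fixed forest with $t$ edges, the probability that the two ends of every edge carry the same variable is $R^{-t}$. So the probability in question is at most
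\[
kc^N2^{cN}R^{-N/(8k)}\le\bigl(kc2^c\,R^{-1/(8k)}\bigr)^N=2^{-N}.\qedhere
\]
\end{proof}

An amenable group has too many relations for all of them to fall into this exceptional set.

\begin{theorem}\label{thm:subgroup}
Every amenable subgroup $H$ of a poly-MCF group $G$ has polynomial growth in $G$.
\end{theorem}
\begin{proof}
Take $R$ from Lemma~\ref{lem:random} and let $\bar h\in H^R$. Let
\[
\mu=\frac1{2R}\sum_{i=1}^R\bigl(\delta_{h_i}+\delta_{h_i^{-1}}\bigr).
\]
Then $\mu^{*N}(1)$ is the probability that $\bar h$ satisfies a uniformly random pattern of length $N$. By (F3), this probability exceeds $2^{-N}$ for some $N\ge1$. By Lemma~\ref{lem:random}, $\bar h$ satisfies a loose pattern. Now apply Corollary~\ref{cor:growth}.
\end{proof}

\subsection*{Groups of polynomial growth}
For poly-context-free groups and for groups with a multiple context-free word problem, the next proposition follows from (F4) and the results of \cite{Bro} and \cite{GKS}, respectively. We include a short proof for poly-MCF groups. It compares and subtracts multiplicities in the manner of \cite[Sects.~5 and~6]{GW}.

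\begin{prop}\label{prop:nilpotent}
A poly-MCF group $G$ of polynomial growth is virtually abelian.
\end{prop}
\begin{proof}
By (F4), $G$ is virtually nilpotent. Finitely generated nilpotent groups are virtually torsion-free, so $G$ has a torsion-free nilpotent subgroup $K$ of finite index. Suppose that $K$ is not abelian. Choose a non-central element $a$ in the second term of the upper central series of $K$, and an element $b\in K$ that does not commute with $a$. Then $h=a^{-1}b^{-1}ab$ is central in $K$ and has infinite order, and $a^{-n}b^{-n}a^nb^n=h^{n^2}$ for all $n$.

Let the words $w_1,\dots,w_5$ represent $a^{-1},b^{-1},a,b,h^{-1}$. By (F1), the sets
\[
S_j=\{(n_1,\dots,n_5)\in\N^5: w_1^{n_1}\cdots w_5^{n_5}\in L_j\}
\]
are semilinear. A vector $(n,n,n,n,r)$ lies in all $S_j$ if, and only if, $r=n^2$.

Fix presentations of the $S_j$ as finite unions of linear sets, and put $v_n=(n,n,n,n,n^2)$. A witness for $v_n\in S_j$ consists of one of the linear sets and the multiplicities of its periods. Choose witnesses for all $n$ and $j$. Infinitely many $n$ use the same $k$ linear sets. By Dickson's lemma there are $n<n'$ among them whose vectors of multiplicities $\lambda_j$ and $\lambda'_j$ satisfy $\lambda_j\le\lambda_j'$ componentwise for all $j$. Then $2\lambda'_j-\lambda_j$ is non-negative and witnesses that $2v_{n'}-v_n\in S_j$. It follows that $(2n'-n)^2=2n'^2-n^2$. This equation says $2(n'-n)^2=0$, a contradiction.
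\end{proof}

\begin{theorem}\label{thm:main}
For a finitely generated amenable group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is virtually abelian.
\item $G$ is poly-context-free.
\item $\WP(G)$ is multiple context-free.
\item $G$ is poly-MCF.
\end{enumerate}
\end{theorem}
\begin{proof}
By (F2), the first statement implies the second and the third, and each of those implies the fourth. If $G$ is poly-MCF, then Theorem~\ref{thm:subgroup} with $H=G$ shows that it has polynomial growth. By Proposition~\ref{prop:nilpotent} it is virtually abelian.
\end{proof}

Since soluble groups are amenable, this settles the case left open in \cite{Bro}.

\begin{cor}
A finitely generated soluble group is poly-context-free if, and only if, it is virtually abelian.
\end{cor}

\begin{example}
The lamplighter groups, the groups $BS(1,n)$ for $n\ge2$, and all groups of intermediate growth are amenable and not virtually abelian. By Theorem~\ref{thm:main} and (F1), no group that contains one of them is poly-MCF. In particular, no such group has a multiple context-free word problem.
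\end{example}

\section{Torsion Groups}\label{sec:torsion}

A torsion group need not be amenable, but it has an obvious supply of relations, namely powers. These are loose as long as the grammars are context-free, because links then cannot cross. In this section we assume that all $L_j$ are context-free, and that all rules with premises in the $\Gamma_j$ have the form $A(xy)\leftarrow B(x),C(y)$.

\begin{lemma}\label{lem:periodic}
Let $R=16k$. For every $M\ge1$ the pattern $(x_1\cdots x_R)^M$ is loose.
\end{lemma}
\begin{proof}
Let $N=RM$ and consider a skeleton with $N$ positions. Number the markers $1,\dots,N+1$ from left to right. The markers below any node are consecutive.

A leaf with marker $\alpha$ has the form $A(\square\#\square)\leftarrow{}$, and its blanks belong to the positions $\alpha-1$ and $\alpha$. An inner node has the form $A(\square x\square y\square)\leftarrow B(x),C(y)$. If the markers below its children are $\alpha,\dots,\gamma$ and $\gamma+1,\dots,\beta$, then its blanks belong to $\alpha-1$, $\gamma$ and $\beta$. In all cases, if $p<q$ are linked, then $\{p+1,\dots,q\}$ is the set of markers below some node. Any two such sets are nested or disjoint.

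Let $\mathcal F$ be the family of these sets for the linked pairs that carry the same variable. Each member of $\mathcal F$ has a size that is a positive multiple of $R$. We claim that a member of size $\lambda R$ contains at most $2\lambda-1$ members, counting itself. We argue by induction and consider the maximal members that it properly contains.
\begin{itemize}
\item If there are none, the count is $1$.
\item If there is exactly one, its size is at most $(\lambda-1)R$, and the count is at most $1+(2\lambda-3)$.
\item If there are at least two, they are disjoint, and the count is at most $1+(2\lambda-2)$.
\end{itemize}
The maximal members of $\mathcal F$ are disjoint subsets of $\{1,\dots,N\}$, so $|\mathcal F|\le2N/R$. Hence at most $4N/R=N/(4k)$ positions are tied.
\end{proof}

\begin{theorem}\label{thm:torsion}
Every torsion subgroup $H$ of a poly-context-free group $G$ has polynomial growth in $G$. In particular, every poly-context-free torsion group is finite.
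\end{theorem}
\begin{proof}
Let $R=16k$ and $\bar h\in H^R$, and let $M$ be the order of $h_1\cdots h_R$. Then $\bar h$ satisfies the loose pattern $(x_1\cdots x_R)^M$, and Corollary~\ref{cor:growth} gives the first statement. If $H=G$, then $G$ is virtually abelian by Proposition~\ref{prop:nilpotent}. A finitely generated virtually abelian torsion group is finite.
\end{proof}

\subsection*{An open problem}
Brough's conjecture predicts that every poly-context-free group is virtually abelian or contains a non-abelian free subgroup. Theorems~\ref{thm:main} and~\ref{thm:torsion} confirm this for amenable groups and for torsion groups. We do not know how to find loose relations assuming only that there are no non-abelian free subgroups.

\section{EDT0L Word Problems}\label{sec:edtol}

We now turn to a class of languages defined by parallel rewriting. An \emph{EDT0L system} consists of a finite alphabet $C\supseteq\Sigma$, a word $\sigma_0\in C^*$, and a finite automaton whose transitions are labelled by endomorphisms of $C^*$. It generates the words $(\eta_n\circ\dots\circ\eta_1)(\sigma_0)$ that lie in $\Sigma^*$, where $\eta_1,\dots,\eta_n$ are the labels of an accepting run. We use the following result of Bishop, Elder, Evetts, Gallot and Levine \cite{BEEGL}.
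\begin{itemize}
\item[(F5)] Having an EDT0L word problem does not depend on the finite generating set, and every finitely generated group with an EDT0L word problem is a torsion group.
\end{itemize}

Our plan is again to bound the growth. This time we cut two derivations at a suitable moment and combine the first part of one with the second part of the other. Two of the ingredients are familiar from the theory of these systems: words that trace a large tree, as in the study of Dyck languages \cite{ER}, and padding that prevents a system from copying (cf.~\cite{BEEGL}).

\subsection*{Padding}
Suppose that $\Sigma$ contains a letter $b\ne b^{-1}$. For $w=a_1\cdots a_n\in\Sigma^*$ put
\[
\widehat w=a_1(bb^{-1})^2\,a_2(bb^{-1})^4\cdots a_n(bb^{-1})^{2n}.
\]
We call the $a_j$ the \emph{original} letters. An occurrence of a factor in $\widehat w$ is \emph{long} if it contains at least four original letters, and \emph{short} otherwise.

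\begin{lemma}\label{lem:pad}
A long factor occurs only once in $\widehat w$. A short factor represents an element of length at most $5$.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal factor over $\{b,b^{-1}\}$ in which the two letters alternate. The $j$th padding block has length $4j$. The run containing it can gain only the letter $a_j$ on the left, because a letter $a_j=b^{-1}$ is preceded by $b^{-1}$ or by nothing. It can gain only $a_{j+1}$ on the right, because a letter $a_{j+1}=b$ is followed by $b$. So this run has length between $4j$ and $4j+2$. Any other run has length one. Hence the run of the $j$th block is the only run of its length.

A long factor contains $a_{j-1},\dots,a_{j+2}$ for some $j$. It thus contains that run together with both neighbouring letters, which fixes its place in $\widehat w$.

In a short factor, cancelling the padding leaves at most three original letters and at most one further letter at each end.
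\end{proof}

\subsection*{Tree patterns}
Consider the complete binary tree of height $d$, with its $R=2^{d+1}-2$ edges, and take one variable $x_f$ for each edge $f$. Let $T_d$ be the pattern that we read on a left-to-right tour around the tree, writing $x_f$ when we descend along $f$ and $x_f^{-1}$ when we return. It has length $2R$, and every tuple satisfies it.

\begin{lemma}\label{lem:tree}
For every $\kappa\ge1$ there are $d$ and $s\in\{0,\dots,R\}$ with the following property. If $E$ is a set of edges such that the positions of $T_d$ carrying the variables $x_f$, $f\in E$, form a union of at most $3\kappa$ intervals, then $s\notin[\,|E|,|E|+2\kappa\,]$.
\end{lemma}
\begin{proof}
For an edge $f$, let $f'$ be the edge directly above it and put $\varepsilon_f=1_E(f)-1_E(f')$. If $f$ starts at the root, we read $1_E(f')$ as $0$. Let $n_f$ be the number of edges below $f$, including $f$ itself. Then $|E|=\sum_f\varepsilon_fn_f$.

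If $f$ leads to a left child, then $x_f$ directly follows $x_{f'}$ or begins $T_d$. If $f$ leads to a right child, then $x_f^{-1}$ directly precedes $x_{f'}^{-1}$ or ends $T_d$. So each $f$ with $\varepsilon_f\ne0$ gives a boundary of one of the intervals, and different edges give different boundaries. Hence at most $6\kappa$ of the $\varepsilon_f$ are non-zero.

The numbers $n_f$ take $d$ values, so there are at most $(2d+1)^{6\kappa}$ possible values of $|E|$. For large $d$ we have $(2\kappa+1)(2d+1)^{6\kappa}\le R$, and then a suitable $s$ exists.
\end{proof}

\begin{theorem}\label{thm:edtol}
If $\WP(G)$ is an EDT0L language, then $G$ has polynomial growth.
\end{theorem}
\begin{proof}
If all elements of $G$ have order at most two, then $G$ is finite. Otherwise we may assume by (F5) that $\Sigma$ contains a letter $b\ne b^{-1}$. Fix an EDT0L system for $\WP(G)$. Let $\kappa=|C|$, and let $B\geq1$ bound $|\sigma_0|$ and the lengths of the images of letters under its endomorphisms. Take $d$, $R$ and $s$ from Lemma~\ref{lem:tree}.

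Let $\ell\ge3B\kappa$ and let $U$ be the set of elements of length exactly $\ell$. It suffices to bound $|U|$ by a polynomial in $\ell$. Fix a word $w(g)$ of length $\ell$ for each $g\in U$. For $\bar g\in U^R$, substitute the words $w(g_f)$ into $T_d$ and pad the result. This gives a word $z\in\WP(G)$ with $2R\ell$ original letters, $\ell$ for each position of $T_d$. Choose an accepting run with labels $\eta_1,\dots,\eta_n$ that generates $z$. For $0\le t\le n$ put
\[
\sigma_t=(\eta_t\circ\dots\circ\eta_1)(\sigma_0)\qquad\text{and}\qquad\varphi_t=\eta_n\circ\dots\circ\eta_{t+1}.
\]
Then $z=\varphi_t(\sigma_t)$, so the letters of $\sigma_t$ divide $z$ into factors. By Lemma~\ref{lem:pad}, a letter that yields a long factor occurs only once in $\sigma_t$. So there are at most $\kappa$ long factors at time $t$.

Let $m_t$ be the number of original letters in these long factors. We have $m_0\ge2R\ell-3B$ and $m_n=0$. In each step, every factor is divided into at most $B$ factors, so $0\le m_t-m_{t+1}\le3B\kappa\le\ell$. We can therefore fix a time $t$ with $|m_t-2s\ell|\le\ell$. Call a position of $T_d$ \emph{inner} if all of its original letters lie in one long factor at this time, and \emph{outer} if none of them lies in a long factor.

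\begin{claim}
Some variable $x_f$ is carried by one inner and one outer position.
\end{claim}
\begin{proof}[Proof of the claim]
A long factor covers at most two positions partially, so at most $2\kappa$ positions are neither inner nor outer. The set $I$ of inner positions is a union of at most $\kappa$ intervals, and $|I|\le m_t/\ell\le|I|+2\kappa$.

Suppose that the claim fails, and let $E$ be the set of edges both of whose positions are inner. The positions of $E$ are obtained from $I$ by removing at most $2\kappa$ elements. So they form at most $3\kappa$ intervals, and $2|E|\le m_t/\ell\le2|E|+4\kappa$. Together with $|m_t/\ell-2s|\le1$ this gives $|E|\le s\le|E|+2\kappa$, contradicting Lemma~\ref{lem:tree}.
\end{proof}

Choose such an edge $f$. The \emph{profile} of $\bar g$ consists of $f$, all entries of $\bar g$ other than $g_f$, the state of the automaton after $t$ steps, and for each $A\in C$ one of the following:
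\begin{itemize}
\item the information that $A$ does not occur in $\sigma_t$;
\item the interval that $\varphi_t(A)$ occupies in $z$, if this factor is long;
\item the element of $G$ that $\varphi_t(A)$ represents, if it is short.
\end{itemize}
The length of $z$ is $O(\ell^2)$, and short factors represent only boundedly many elements. So there are at most $q(\ell)|U|^{R-1}$ profiles, for a polynomial $q$.

Let $\bar g'$ have the same profile as $\bar g$, with corresponding data $z'$, $t'$, $\sigma'_{t'}$ and $\varphi'_{t'}$. The two runs meet in the same state, and every letter of $\sigma_t$ occurs in $\sigma'_{t'}$. Hence the word $y=\varphi'_{t'}(\sigma_t)$ lies in $\Sigma^*$ and is generated by the system, so it represents $1$.

The word $y$ arises from $z$ by replacing each short factor by a word for the same element, and each long factor by the factor of $z'$ in the same interval. The words $z$ and $z'$ have the same padding, and they differ only in the original letters of the two positions carrying $x_f$. One of these is inner and the other is outer. So $y$ represents the product $T_d(\bar g)$ with exactly one of the two occurrences of $g_f$ replaced by $g'_f$. Since $T_d(\bar g)=1$, it follows that $g_f=g_f'$.

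Thus the profile determines the tuple. We obtain $|U|^R\le q(\ell)|U|^{R-1}$, so $|U|\le q(\ell)$.
\end{proof}

\begin{cor}\label{cor:edtol}
A finitely generated group has an EDT0L word problem if, and only if, it is finite.
\end{cor}
\begin{proof}
A finite group has a regular word problem, and regular languages are EDT0L. Conversely, a group with an EDT0L word problem is virtually nilpotent by Theorem~\ref{thm:edtol} and (F4), and it is a torsion group by (F5). A finitely generated virtually nilpotent torsion group is finite.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ani} A.~V. Anisimov. Group languages. \emph{Kibernetika} 4 (1971), 18--24.

\bibitem{BEEGL} A.~Bishop, M.~Elder, A.~Evetts, P.~Gallot, and A.~Levine. On groups with EDT0L word problem. arXiv preprint, 2025.

\bibitem{Bon} I.~Bondarenko. Quaternionic lattices and poly-context-free word problem. arXiv:2402.07494, 2024.

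\bibitem{Bro} T.~Brough. Groups with poly-context-free word problem. \emph{Groups Complex. Cryptol.} 6 (2014), 9--29. arXiv:1104.1806.

\bibitem{CEF} L.~Ciobanu, M.~Elder, and M.~Ferov. Applications of L systems to group theory. \emph{Internat. J. Algebra Comput.} 28 (2018), 309--329.

\bibitem{DEFL} A.~Duncan, M.~Elder, L.~Frenkel, and M.~Lyu. A substitution lemma for multiple context-free languages. arXiv preprint, 2025.

\bibitem{Dun} M.~J. Dunwoody. The accessibility of finitely presented groups. \emph{Invent. Math.} 81 (1985), 449--457.

\bibitem{ER} A.~Ehrenfeucht and G.~Rozenberg. On some context free languages that are not deterministic ET0L languages. \emph{RAIRO Inform. Th\'eor.} 11 (1977), 273--291.

\bibitem{EKO} M.~Elder, M.~Kambites, and G.~Ostheimer. On groups and counter automata. \emph{Internat. J. Algebra Comput.} 18 (2008), 1345--1364.

\bibitem{GKS} R.~H. Gilman, R.~P. Kropholler, and S.~Schleimer. Groups whose word problems are not semilinear. \emph{Groups Complex. Cryptol.} 10 (2018), 53--62.

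\bibitem{GW} E.~Gr\"adel and R.~Wilke. Logics with multiteam semantics. arXiv preprint, November 2020. Journal version: \emph{ACM Trans. Comput. Log.} 23 (2022).

\bibitem{Gro} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53 (1981), 53--78.

\bibitem{Ho} M.-C. Ho. The word problem of $\Z^n$ is a multiple context-free language. \emph{Groups Complex. Cryptol.} 10 (2018), 9--15.

\bibitem{Kes} H.~Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem{KS} R.~P. Kropholler and D.~Spriano. Closure properties in the class of multiple context-free groups. \emph{Groups Complex. Cryptol.} 11 (2019), 1--15.

\bibitem{LW} L.~Y. Liu and P.~Weiner. An infinite hierarchy of intersections of context-free languages. \emph{Math. Systems Theory} 7 (1973), 185--192.

\bibitem{MS} D.~E. Muller and P.~E. Schupp. Groups, the theory of ends, and context-free languages. \emph{J. Comput. System Sci.} 26 (1983), 295--310.

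\bibitem{ORW} W.~Ogden, R.~J. Ross, and K.~Winklmann. An ``interchange lemma'' for context-free languages. \emph{SIAM J. Comput.} 14 (1985), 410--415.

\bibitem{Sal} S.~Salvati. MIX is a 2-MCFL and the word problem in $\Z^2$ is captured by the IO and the OI hierarchies. \emph{J. Comput. System Sci.} 81 (2015), 1252--1277.

\bibitem{SMFK} H.~Seki, T.~Matsumura, M.~Fujii, and T.~Kasami. On multiple context-free grammars. \emph{Theoret. Comput. Sci.} 88 (1991), 191--229.

\bibitem{VWJ} K.~Vijay-Shanker, D.~J. Weir, and A.~K. Joshi. Characterizing structural descriptions produced by various grammatical formalisms. In \emph{Proc. 25th ACL} (1987), 104--111.

\end{thebibliography}

\end{document}
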